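\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cu}{\mathscr{O}}

\title[Finite sums of projections]{Finite sums of projections in purely infinite\\ simple C*-algebras with arbitrary $K_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaftal, Ng, and Zhang proved that in a purely infinite simple C*-algebra with torsion $K_0$, the finite sums of projections are exactly the projections and the positive elements of norm greater than one. We give a short proof, by an average over roots of unity and the contraction principle. It needs no hypothesis on $K_0$ and it bounds the number of projections in terms of the norm.
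\end{abstract}

\maketitle

\section{\bf Introduction}

Fillmore \cite{Fi} showed that a positive matrix is a sum of projections precisely when its trace is an integer no smaller than its rank. In infinite dimensions, Kruglyak, Rabanovich, and Samo\u{\i}lenko \cite{KRS} determined the scalar operators that are sums of a given number of projections, and Choi and Wu \cite{CW} proved that a positive operator of essential norm greater than one is a finite sum of projections. Halpern, Kaftal, Ng, and Zhang \cite{HKNZ} obtained the corresponding result for properly infinite von Neumann algebras.

For a purely infinite simple C*-algebra $\A$, Kaftal, Ng, and Zhang first proved that positive elements are linear combinations of projections with positive coefficients \cite[Theorem 2.11]{KNZ1}. They then characterized the finite sums of projections under the assumption that $K_0(\A)$ is a torsion group \cite[Theorem 1.1]{KNZ2}. They left the other cases open, including that of the Cuntz algebra $\Cu_\infty$, and we know of no later treatment of them.

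The purpose of this note is to give a simpler proof of their characterization. The proof makes no use of the torsion assumption, so it yields the following statement.

\begin{theorem}\label{T:main}
Let $\A$ be a purely infinite simple C*-algebra. An element $a\in\A^+$ is a finite sum of projections in $\A$ if and only if $a$ is a projection or $\|a\|>1$. Moreover, if $n\ge3$ is an integer and
$$\frac{n}{n-1}<\|a\|\le n,$$
then $a$ is a sum of $2n$ projections.
\end{theorem}

The argument in \cite{KNZ2} applies Fillmore's theorem repeatedly to pass from rational to real coefficients, from the zero class of $K_0$ to torsion classes, and from multiples of one projection to combinations of two. It reaches general elements through \cite[Theorem 2.11]{KNZ1}, which in turn rests on the work of Fack and Marcoux on commutators and linear spans of projections. None of these steps is needed here.

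Instead, we observe that an element $0\le y\le n$ becomes a sum of $n$ projections once we add to it $n-1$ orthogonal copies of $(n-y)/(n-1)$ (Lemma \ref{L:average}). We cut $a$ into two pieces and let each piece supply the copies needed by what is left of the other. This gives two equations, which can be solved because the added term depends on $y$ with Lipschitz constant $1/(n-1)<1$ (Proposition \ref{P:fixed}). It then remains only to find the two pieces and to reduce to the unital case (Lemmas \ref{L:split} and \ref{L:unital}).

Several ingredients have precedents. Lemma \ref{L:average} is a case, in C*-algebraic form, of the identity of Bourin and Lee \cite{BL} that writes a direct sum of positive matrices as an average of isometric copies of their sum; see \cite{CFY} for related averaging in II$_1$ factors. Proposition \ref{P:fixed} is modeled on \cite[Lemma 2.1]{KNZ2}, whose decomposition of a scalar $\gamma\in[\frac32,3]$ into six projections solves our equations in the scalar case with $n=3$. Removing an error exactly by a geometric iteration is familiar from the work of Fack \cite{Fa} and Pop \cite{Po} on commutators. Reductions like Lemmas \ref{L:split} and \ref{L:unital} occur in \cite{KNZ1}, and we include their proofs. The contribution of this note is the operator-valued fixed point equation, which treats a general $a$ in one step.

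\medskip

We close this section with the standard facts to be used. A simple C*-algebra $\A$ is \emph{purely infinite} if each of its nonzero hereditary C*-subalgebras contains an infinite projection. This property passes to nonzero corners $e\A e$. In such an algebra the following hold.
\begin{enumerate}
\item (Cuntz \cite[Section 1]{Cu}.) Every nonzero projection $p$ is a sum of two nonzero orthogonal projections, and every projection is equivalent to a subprojection of $p$. Consequently, for any sequence of projections $e_j$ there are $w_j\in\A$ with $w_j^*w_j=e_j$ whose range projections $w_jw_j^*$ are mutually orthogonal and lie under $p$.
\item (Zhang \cite{Zh}; see also \cite[Section 2]{BP}.) $\A$ has real rank zero. In particular, for each $a\in\A^+$ the hereditary subalgebra $(a\A a)^-$ has an approximate unit that is an increasing sequence of projections.
\end{enumerate}
Fact (2) is needed only when $\A$ has no unit. We regard $\A$ as acting faithfully on a Hilbert space, and we write $\chi_J(a)$ for the spectral projections of $a$ on that space.

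\section{\bf Finite sums of projections and a fixed point}

The first two results hold in any unital C*-algebra. Scalars stand for multiples of the unit.

\begin{lemma}\label{L:average}
Let $\A$ be a unital C*-algebra, let $n\ge2$, and let $s_1,\dots,s_{n-1}\in\A$ be isometries with mutually orthogonal ranges. For $y\in\A$ put
\begin{equation}\label{e:F}
F(y):=\frac1{n-1}\sum_{j=1}^{n-1}s_j(n-y)s_j^*.
\end{equation}
If $0\le y\le n$ and $ys_j=0$ for all $j$, then $y+F(y)$ is a sum of $n$ projections.
\end{lemma}

\begin{proof}
Let $x_0:=y^{1/2}$ and $x_j:=s_j\big(\frac{n-y}{n-1}\big)^{1/2}$ for $1\le j\le n-1$. Then
$$x_i^*x_j=0\ \ (i\ne j),\qquad \sum_{j=0}^{n-1}x_j^*x_j=n,\qquad \sum_{j=0}^{n-1}x_jx_j^*=y+F(y).$$
With $\omega$ a primitive $n$th root of unity, define
$$v_k:=\frac1{\sqrt n}\sum_{j=0}^{n-1}\omega^{jk}x_j\qquad(0\le k\le n-1).$$
The first two relations give $v_k^*v_k=1$, so each $v_kv_k^*$ is a projection. Since $\sum_k\omega^{(i-j)k}=n\delta_{ij}$, the third gives $\sum_kv_kv_k^*=y+F(y)$.
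\end{proof}

\begin{proposition}\label{P:fixed}
Let $\A$ be a unital C*-algebra and let $n\ge3$. Let $a_1,a_2\in\A^+$ have norm at most $n$, and let $p_1,p_2\in\A$ be projections such that
$$a_1\ge\frac n{n-1}\,p_1,\qquad a_2\ge\frac n{n-1}\,p_2,\qquad a_1p_2=a_2p_1=0.$$
Assume that for each $i$ there are $n-1$ isometries in $\A$ with mutually orthogonal ranges under $p_i$. Then $a_1+a_2$ is a sum of $2n$ projections.
\end{proposition}

\begin{proof}
Let $F_i$ be the map \eqref{e:F} formed with the isometries under $p_i$, and let $K$ be the closed set $\{y\in\A\mid 0\le y\le n\}$. For $y\in K$ we have
$$0\le F_i(y)\le\frac n{n-1}\,p_i\le a_i.$$
Hence $G_i(y):=a_i-F_i(y)$ satisfies $0\le G_i(y)\le a_i$, and in particular $G_i$ maps $K$ into $K$. Because $y\mapsto\sum_js_jys_j^*$ is a $*$-homomorphism,
$$\|G_i(y)-G_i(y')\|\le\frac1{n-1}\|y-y'\|\le\frac12\|y-y'\|.$$
By the contraction principle, $G_1\circ G_2$ has a fixed point $y_1\in K$. Put $y_2:=G_2(y_1)$. Then $a_1=y_1+F_1(y_2)$ and $a_2=y_2+F_2(y_1)$, so that
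$$a_1+a_2=\big(y_1+F_2(y_1)\big)+\big(y_2+F_1(y_2)\big).$$
From $0\le y_1\le a_1$ and $a_1p_2=0$ we get $y_1p_2=0$, and likewise $y_2p_1=0$. By Lemma \ref{L:average}, each of the two brackets is a sum of $n$ projections.
\end{proof}

In a purely infinite simple algebra, the two pieces come from the functional calculus.

\begin{lemma}\label{L:split}
Let $\A$ be a unital purely infinite simple C*-algebra, let $a\in\A^+$, and let $0<\beta<\|a\|$. Then there are $a_1,a_2\in\A^+$ and nonzero projections $p_1,p_2\in\A$ with
$$a=a_1+a_2,\qquad a_1\ge\beta p_1,\qquad a_2\ge\beta p_2,\qquad a_1p_2=a_2p_1=0.$$
\end{lemma}

\begin{proof}
If $\|a\|$ is an isolated point of the spectrum of $a$, its spectral projection belongs to $\A$. Write that projection as a sum $p_1+p_2$ of nonzero orthogonal projections, and take $a_1:=\|a\|p_1$ and $a_2:=a-a_1$.

Otherwise there are disjoint compact intervals $J_1,J_2\subset(\beta,\infty)$ whose interiors meet the spectrum. Choose continuous functions $g_i\ge0$ supported in $J_i$ with $g_i(a)\ne0$, and nonzero projections $p_i\in(g_i(a)\A g_i(a))^-$. Then $p_i\le\chi_{J_i}(a)$. Let $h:\mathbb R\to[0,1]$ be continuous, equal to $1$ on $J_1$ and to $0$ on $J_2$, and take $a_1:=ah(a)$ and $a_2:=a-a_1$. Then $a_i\ge\beta\chi_{J_i}(a)\ge\beta p_i$ and $a_1\chi_{J_2}(a)=a_2\chi_{J_1}(a)=0$, which gives the claim.
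\end{proof}

The last lemma serves only to dispense with the unit.

\begin{lemma}\label{L:unital}
Let $\A$ be a purely infinite simple C*-algebra, let $e\in\A$ be a nonzero projection, let $a\in\A^+$, and put $\B:=(a\A a)^-$. Then there is an injective $*$-homomorphism $\varphi:\B\to e\A e$ whose range contains every projection of $\A$ majorized by $\varphi(a)$.
\end{lemma}

\begin{proof}
By (2), $\B$ has an approximate unit of projections $0=f_0\le f_1\le\cdots$. By (1), there are $w_j\in\A$ with $w_j^*w_j=f_j-f_{j-1}$ and with mutually orthogonal ranges under $e$. The series $w:=\sum_jw_j$ converges strongly to a partial isometry, and $w^*w=\sup_jf_j$ acts as a unit on $\B$. For $c\in\B$,
$$\Big\|\sum_{j=k+1}^{l}w_jc\Big\|=\|(f_l-f_k)c\|\longrightarrow0\qquad(l>k\to\infty),$$
so $wc\in e\A$. Since $\B$ is spanned by the elements $cc^*$, the formula $\varphi(c):=wcw^*$ defines an injective $*$-homomorphism from $\B$ into $e\A e$.

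Let $b:=\varphi(a)$ and $x:=wa^{1/2}\in\A$. For $z\in\A$ we have $bzb=\varphi(a^{1/2}x^*zxa^{1/2})$. The range of $\varphi$ is closed, so it contains the hereditary subalgebra $(b\A b)^-$, and with it every projection majorized by $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that $a=\sum_kq_k$ is a finite sum of projections and that $\|a\|\le1$. For $k\ne l$ we have $q_l\le1-q_k$, so $q_kq_l=0$. Hence $a$ is a projection.

Conversely, suppose that $\|a\|>1$, and let $n\ge3$ satisfy $\frac n{n-1}<\|a\|\le n$, as all large $n$ do. Assume first that $\A$ is unital. Apply Lemma \ref{L:split} with $\beta=\frac n{n-1}$. Then $\|a_i\|\le\|a\|\le n$, and (1) with $e_j=1$ provides $n-1$ isometries with mutually orthogonal ranges under each $p_i$. By Proposition \ref{P:fixed}, $a$ is a sum of $2n$ projections.

If $\A$ is not unital, take any nonzero projection $e\in\A$ and let $\varphi$ be as in Lemma \ref{L:unital}. Since $\|\varphi(a)\|=\|a\|$, the unital case shows that $\varphi(a)$ is a sum of $2n$ projections in $e\A e$. They all lie in the range of $\varphi$, and their preimages are projections with sum $a$.
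\end{proof}

\begin{remark}
(i) Theorem \ref{T:main} applies to $\Cu_\infty$ and to every other purely infinite simple C*-algebra whose $K_0$ has elements of infinite order. This answers the question raised in \cite[Remark 2.8 (iv)]{KNZ2}.

(ii) Rescale $a$ to have norm $2$ and take $n=3$. It follows that every nonzero positive element of a purely infinite simple C*-algebra is a positive multiple of a sum of six projections. Thus \cite[Theorem 2.11]{KNZ1}, on which the earlier proof depended, is now a corollary.

(iii) Proposition \ref{P:fixed} also gives the theorem of Choi and Wu \cite{CW}. Let $H$ be a separable Hilbert space and let $a\in B(H)^+$ have essential norm $\|a\|_e>1$. Choose $n\ge3$ with $\beta:=\frac n{n-1}<\|a\|_e$ and $\|a\|\le n$. The projection $\chi_{(\beta,\infty)}(a)$ has infinite rank, so within a maximal abelian $*$-subalgebra containing $a$ it splits into two projections $p_1,p_2$ of infinite rank. The proposition applies to $a_1:=ap_1$ and $a_2:=a(1-p_1)$.
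\end{remark}

\end{document}
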